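# A short proof of the coverage and width of Catoni-style confidence sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang and Ramdas (2023) used Catoni's influence function to construct a confidence sequence for a mean, assuming only a known bound on the conditional variance. They proved its validity, bounded its width, and obtained the iterated-logarithm rate by stitching. We derive all three results, with the original constants, from one deviation bound evaluated at two values of a shift. The proof solves no equation and never locates the endpoints of the interval. It also allows data-dependent weights and makes the iterated-logarithm bound hold at all large times simultaneously. A second short proof, based on a polynomial identity, uses supermartingales only at the true mean. It bounds the width uniformly in time for arbitrary nonnegative predictable weights, at the cost of a larger constant in the side condition.

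## 1 Introduction

Suppose that observations $X_1,X_2,\dots$ with unknown mean $\mu$ arrive one at a time. An analyst who may stop whenever the data look convincing needs intervals that satisfy

$$\mathbb P[\forall t\in\mathbb N^+,\ \mu\in \mathrm{CI}_t]\ge 1-\alpha .$$

Following Darling and Robbins (1967), such intervals are called a $(1-\alpha)$-*confidence sequence* (CS). Howard et al. (2021) developed a general theory of CSs for light-tailed data. At a fixed sample size, Catoni (2012) had shown that a variance bound is enough for subGaussian accuracy, provided that the observations pass through a logarithmic influence function.

Wang and Ramdas (2023) joined these two lines of work. Their main result has three parts: the Catoni-style intervals form a CS (their Theorem 9), their width obeys an explicit high-probability bound (Theorem 10), and a stitched version shrinks at the rate $\sqrt{\log\log t/t}$ (Corollary 10.2).

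Most of the labor goes into the width. After proving coverage with one pair of supermartingales, they introduce a family of further supermartingales, which gives two quadratic envelopes for the estimating function. They then solve two quadratic equations, compare the roots with the endpoints of the interval, and estimate the roots. The stitched bound needs an additional lemma on subGaussian boundaries. The root-based analysis comes from Catoni (2012, Proposition 2.4) and is also the one presented by Lugosi and Mendelson (2019, Section 2.2). Bhatt et al. (2022) extend it to $p$th moments, where the roots have no closed form.

In this paper we prove a single bound on the estimating function at distance $r$ from the mean. At $r=0$ it is the coverage theorem. For $r$ in an explicit window, one line turns it into the width theorem. The discriminant condition of Wang and Ramdas says exactly that this window is nonempty. Stitching reduces to checking that one radius per epoch lies in the window.

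The probabilistic ingredients of this proof are not new. The exponential moment estimate is Catoni's, and the shifted supermartingales occur in the proof of Theorem 10 of Wang and Ramdas. Testing a monotone estimating function at a prescribed distance from the mean is also how van Parys and Zwart (2026, Theorem 1 and Remark 1) bound the error of a point estimator at one sample size. The simplification here is that, with the window, the separate coverage argument, the root analysis and the auxiliary stitching lemma all become unnecessary. Section 5 gives a second proof by a different mechanism, which removes the shifted supermartingales as well. Table 1 compares the arguments.

| Argument | Quantity bounded | Equation solved | Weights | Times covered by one event |
|---|---|---|---|---|
| Catoni (2012) | estimation error | quadratic | constant | one |
| van Parys and Zwart (2026, Theorem 1) | estimation error | none | constant | one |
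| Wang and Ramdas (2023) | CS width | quadratic | nonrandom | one |
| Bhatt et al. (2022) | CS width | degree $p$ | nonrandom | all large $t$, by a union bound over $t$ |
| This paper (Theorem 3) | CS width | none | predictable | all admissible $t$, for a fixed radius |
| This paper (Theorem 5) | CS width | none | predictable | all admissible $t$, for a shrinking radius |

*Table 1: Analyses of Catoni-style estimating functions. Theorem 3 keeps the original constants. Theorem 5 has a stronger side condition.*

## 2 Set-up and notation

Let $\{X_t\}_{t\in\mathbb N^+}$ be a real-valued process adapted to a filtration $\{\mathcal F_t\}_{t\ge0}$. We work under the two assumptions of Wang and Ramdas.

**Assumption 1.** For every $t$, $\mathbb E[X_t\mid\mathcal F_{t-1}]=\mu$.

**Assumption 2.** For every $t$, $\mathbb E[(X_t-\mu)^2\mid\mathcal F_{t-1}]\le\sigma^2$, where $\sigma^2$ is known.

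A *Catoni-type influence function* is a nondecreasing $\phi:\mathbb R\to\mathbb R$ with $-\log(1-y+y^2/2)\le\phi(y)\le\log(1+y+y^2/2)$. We write these two bounds as one:

$$\exp\{s\,\phi(sy)\}\le 1+y+y^2/2,\qquad y\in\mathbb R,\ s=\pm1. \tag{1}$$

We do not assume that $\phi$ is odd, continuous or strictly increasing.

Fix $\alpha,\varepsilon\in(0,1)$ and a predictable sequence of weights $\{\lambda_t\}$. Put

$$f_t(m)=\sum_{i=1}^t\phi\big(\lambda_i(X_i-m)\big),\qquad A_t=\sum_{i=1}^t\lambda_i,\qquad B_t=\sum_{i=1}^t\lambda_i^2,$$

$$b_t=\frac{\sigma^2B_t}{2}+\log\frac2\alpha,\qquad C_t=\sigma^2B_t+\log\frac2\varepsilon+\log\frac2\alpha .$$

The Catoni-style set at time $t$ is

$$\mathrm{CI}_t=\{m\in\mathbb R:\ |f_t(m)|\le b_t\},$$

and $|\mathrm{CI}_t|$ denotes its diameter.

In statements about width we take $\lambda_t\ge0$ and consider only times with $A_t>0$. The function $f_t$ is then nonincreasing. The original width theorem relies on the same sign convention, since its proof uses this monotonicity.

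## 3 Interlude: Ville's inequality in additive form

Our only probabilistic tool is the inequality of Ville (1939), in the following form.

**Lemma 1.** Let $\{Z_t\}$ be adapted and $\{c_t\}$ predictable, both real-valued, with $\mathbb E[e^{Z_t}\mid\mathcal F_{t-1}]\le1+c_t$ for all $t$. For $\delta\in(0,1)$, with probability at least $1-\delta$,

$$\sum_{i=1}^tZ_i<\sum_{i=1}^tc_i+\log\frac1\delta\qquad\text{for all }t .$$

All proofs, including that of Lemma 1, are in Appendix A.

## 4 Coverage and width via one deviation bound

Applying Lemma 1 to (1) controls $f_t$ at distance $r$ from the mean.

**Lemma 2 (Shifted deviation bound).** Fix $r\ge0$ and $\delta\in(0,1)$. With probability at least $1-\delta$, for all $t$ and both signs $s=\pm1$,

$$s\,f_t(\mu+sr)<\frac{\sigma^2B_t}{2}+\log\frac2\delta-r\Big(A_t-\frac{rB_t}{2}\Big). \tag{2}$$

The main theorem reads (2) once at $r=0$ and once at a positive $r$.

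**Theorem 3 (Catoni-style confidence sequence).** Let Assumptions 1 and 2 hold, and let $\phi$ be any Catoni-type influence function.

**(a)** For any predictable weights, $\{\mathrm{CI}_t\}$ is a $(1-\alpha)$-CS for $\mu$.

**(b)** Let the weights be nonnegative and predictable, and fix $r>0$. With probability at least $1-\varepsilon$, we have $\mathrm{CI}_t\subseteq(\mu-r,\mu+r)$ at every $t$ for which

$$\frac{2C_t}{A_t}\le r\le\frac{A_t}{B_t}. \tag{3}$$

**(c)** Let the weights be nonnegative and nonrandom, and fix $t$ with $A_t^2\ge2B_tC_t$. With probability at least $1-\varepsilon$,

$$|\mathrm{CI}_t|\le\frac{4C_t}{A_t}.$$

Parts (a) and (c) are Theorems 9 and 10 of Wang and Ramdas. Their Corollary 10.1 is (c) specialized to weights of order $t^{-1/2}$, up to logarithms.

Because (b) covers many times with one event, it combines well with the stitching method of Howard et al. (2021). Take $\sigma=1$, to which the general case reduces by rescaling. For integers $j\ge0$ let

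$$\alpha_j=\frac{\alpha}{(j+2)^2},\qquad \ell_j=\log\frac2{\alpha_j},\qquad \Lambda_j=\sqrt{\ell_j\,e^{-j}} .$$

For $e^j\le t<e^{j+1}$, let $\mathrm{CI}^{\mathsf{stch}}_t$ be the Catoni-style set with error level $\alpha_j$ and all weights equal to $\Lambda_j$. Write $L_t=\log(2/\alpha)+2\log\log(e^2t)$.

**Corollary 3.1 (Iterated-logarithm rate).** The sets $\{\mathrm{CI}^{\mathsf{stch}}_t\}$ form a $(1-\alpha)$-CS for $\mu$. With probability at least $1-\alpha/4$,

$$|\mathrm{CI}^{\mathsf{stch}}_t|\le16\sqrt{\frac{eL_t}{t}}\qquad\text{for all }t\ge\max\{200,\ 44\log(2/\alpha)\}.$$

Since $16\sqrt e\le8(e+1)$, this contains Corollary 10.2 of Wang and Ramdas, which gives the constant $8(e+1)$ at one time $t$.

## 5 Uniform width via a product inequality

In Lemma 2 the exceptional event depends on $r$, so the radius must be chosen in advance. The following identity, which can be checked by expansion, removes that dependence:

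$$(1+x+x^2)(1+y+y^2)=1+(x+y)+\frac{(x+y)^2}{2}+\frac{x^2(1+y)^2+y^2(1+x)^2}{2}. \tag{4}$$

Its last term is nonnegative. With $x$ as the noise and $y$ as the shift, it separates the two inside the influence function.

**Lemma 4 (Product inequality).** For every Catoni-type $\phi$, all real $x,y$, and $s=\pm1$,

$$s\,\phi\big(s(x+y)\big)\le\log(1+x+x^2)+y+y^2 .$$

One pair of supermartingales at the true mean therefore controls $f_t(m)$ for every $m$.

**Theorem 5 (Uniform width).** Let Assumptions 1 and 2 hold, and let the weights be nonnegative and predictable. With probability at least $1-\varepsilon$,

$$|\mathrm{CI}_t|\le\frac{4C_t}{A_t}\qquad\text{at every }t\text{ with }A_t^2\ge8B_tC_t .$$

The event does not depend on $\phi$ or $\alpha$.

This is the bound of Theorem 3(c), now valid for data-dependent weights and without a union bound over time. The side condition has $8$ in place of $2$, so Theorem 5 does not contain Theorem 3(c).

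The envelope $\log(1+x+x^2)$ has been used before, for example by Fan et al. (2014). Wang and Ramdas (2026) advocate separating the distance to the true parameter from the noise, and do so for bounded data. We do not know of an earlier use of (4).

## 6 Heteroscedastic data and $p$th moments

The window also replaces the root analysis when the variance may be infinite. Fix $p\in(1,2]$ and substitute the following for Assumption 2.

**Assumption 3.** For a known predictable process $\{v_t\}$, $\mathbb E[|X_t-\mu|^p\mid\mathcal F_{t-1}]\le v_t$ for every $t$.

As in Chen et al. (2021), let $\phi$ be nondecreasing and satisfy (1) with $|y|^p/p$ in place of $y^2/2$. For nonnegative predictable weights, put

$$V_t=\sum_{i=1}^t\lambda_i^pv_i,\qquad D_t=\sum_{i=1}^t\lambda_i^p,\qquad K_t=\frac{3V_t}{p}+\log\frac2\varepsilon+\log\frac2\alpha,$$

and let $\mathrm{CI}^p_t=\{m:|f_t(m)|\le V_t/p+\log(2/\alpha)\}$.

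**Theorem 6.** Under Assumptions 1 and 3, $\{\mathrm{CI}^p_t\}$ is a $(1-\alpha)$-CS for $\mu$. For fixed $r>0$, with probability at least $1-\varepsilon$, we have $\mathrm{CI}^p_t\subseteq(\mu-r,\mu+r)$ at every $t$ for which

$$\frac{p}{p-1}\,\frac{K_t}{A_t}\le r\le\Big(\frac{A_t}{D_t}\Big)^{1/(p-1)}. \tag{5}$$

**Remark.** For nonrandom $\lambda_t$ and $v_t$, the hypothesis of Theorem 15 of Wang and Ramdas (2023) says that (5) is nonempty with $5$ in place of $3$ in $K_t$. Theorem 6 then gives the width bound $\frac{2p}{p-1}K_t/A_t$.

Their stated bound lacks the factor $1/(p-1)$, which is lost in a final simplification in their proof. It cannot be dropped in general. Take $p=3/2$, $X_i\equiv\mu$, $v_i=0$, $\lambda_i=1$, $t=300$, $\log(2/\varepsilon)=1$ and $\log(2/\alpha)=99$, with $\phi$ odd and equal to its lower envelope on $[0,1]$. Their hypothesis holds and their bound equals $1$. However, $300\,\phi(1/2)<93<99$, so the width exceeds $1$.

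## 7 Concluding remarks

Coverage and width of the Catoni-style CS follow from the same inequality, and the width needs only a check that a chosen radius lies in the window (3). The product inequality shows that, once $A_t^2\ge8B_tC_t$, the width is already controlled by events at the true mean. We do not know whether Theorem 5 holds with the original constant $2$ in its side condition.

## A Omitted proofs

For a sign $s$, write $x_i=s\lambda_i(X_i-\mu)$, so that

$$s\,f_t(\mu+sr)=\sum_{i=1}^ts\,\phi\big(s(x_i-\lambda_ir)\big). \tag{6}$$

Under Assumptions 1 and 2, $x_i$ has conditional mean $0$ and conditional second moment at most $\lambda_i^2\sigma^2$. If $\lambda_i$ is unbounded, conditional expectations are computed on each of the $\mathcal F_{i-1}$-events $\{|\lambda_i|\le k\}$.

### A.1 The main theorem

**Proof of Lemma 1.** Since $(1+c)e^{-c}\le1$, the process $M_t=\exp\sum_{i\le t}(Z_i-c_i)$ is a nonnegative supermartingale with $M_0=1$. Let $\tau$ be the first time at which $M_t\ge1/\delta$. Then $\mathbb P[\tau\le n]\le\delta\,\mathbb E M_{\tau\wedge n}\le\delta$. Let $n\to\infty$. ∎

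**Proof of Lemma 2.** Fix $s$ and let $Z_i$ be the $i$th summand of (6). By (1),

$$\mathbb E[e^{Z_i}\mid\mathcal F_{i-1}]\le\mathbb E\Big[1+(x_i-\lambda_ir)+\frac{(x_i-\lambda_ir)^2}{2}\,\Big|\,\mathcal F_{i-1}\Big]\le1-\lambda_ir+\frac{\lambda_i^2(\sigma^2+r^2)}{2}.$$

Apply Lemma 1 at level $\delta/2$ to each sign. ∎

**Proof of Theorem 3.** (a) With $r=0$ and $\delta=\alpha$, inequality (2) says that $|f_t(\mu)|<b_t$ for all $t$.

(b) Take $\delta=\varepsilon$. Under (3), $r(A_t-rB_t/2)\ge rA_t/2\ge C_t$, so (2) gives

$$s\,f_t(\mu+sr)<\frac{\sigma^2B_t}{2}+\log\frac2\varepsilon-C_t=-b_t .$$

As $f_t$ is nonincreasing, $f_t<-b_t$ on $[\mu+r,\infty)$ and $f_t>b_t$ on $(-\infty,\mu-r]$. Neither half-line meets $\mathrm{CI}_t$.

(c) The number $r=2C_t/A_t$ is nonrandom and satisfies (3). Apply (b). ∎

**Proof of Corollary 3.1.** Coverage follows from Theorem 3(a) and $\sum_j\alpha_j<\alpha$.

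For each $j$, apply Theorem 3(b) with weights $\Lambda_j$, level $\alpha_j$, $\varepsilon=\alpha_j/4$ and $r=8\Lambda_j$. These applications fail with total probability at most $\alpha/4$. It remains to check (3) for $e^j\le t<e^{j+1}$. For such $t$,

$$\log4\le\ell_j\le t\Lambda_j^2\le eL_t .$$

Hence $C_t=t\Lambda_j^2+2\ell_j+\log4\le4t\Lambda_j^2$, which gives $2C_t/A_t\le8\Lambda_j$. Also $8\Lambda_j\le1/\Lambda_j=A_t/B_t$ whenever $t\ge8eL_t$. The width is then at most $16\Lambda_j\le16\sqrt{eL_t/t}$.

Finally, $8e<22$, and $44\log(2+\log t)\le t/2$ for $t\ge200$. So $t\ge8eL_t$ throughout the stated range. ∎

### A.2 The extensions

**Proof of Lemma 4.** By (1) and (4), $\exp\{s\phi(s(x+y))\}\le(1+x+x^2)(1+y+y^2)$. Both factors are positive. Take logarithms and use $\log(1+u)\le u$ on the second factor. ∎

**Proof of Theorem 5.** For each sign, apply Lemma 1 at level $\varepsilon/2$ with $Z_i=\log(1+x_i+x_i^2)$ and $c_i=\lambda_i^2\sigma^2$. On the resulting event, (6) and Lemma 4 give

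$$s\,f_t(\mu+sr)<\sigma^2B_t+\log\frac2\varepsilon-rA_t+r^2B_t\qquad\text{for all }t,\ r,\ s .$$

Choose $r=2C_t/A_t$. If $A_t^2\ge8B_tC_t$, then $r^2B_t\le C_t/2$, and the right side is at most $\sigma^2B_t+\log(2/\varepsilon)-3C_t/2\le-b_t$. Monotonicity of $f_t$ gives $\mathrm{CI}_t\subseteq(\mu-r,\mu+r)$. ∎

**Proof of Theorem 6.** Coverage is Lemma 1, at level $\alpha/2$ for each sign, with $Z_i=s\phi(sx_i)$ and $c_i=\lambda_i^pv_i/p$.

For the width, let $g(y)=|y|^p/p$. Its derivative $g'(y)=\operatorname{sgn}(y)|y|^{p-1}$ satisfies $|g'(y+z)-g'(y)|\le2|z|^{p-1}$. Integrating gives the standard bound $g(y+z)\le g(y)+g'(y)z+2g(z)$. Take $y=-\lambda_ir$ and $z=x_i$. The summands $Z_i$ of (6) then satisfy

$$\mathbb E[e^{Z_i}\mid\mathcal F_{i-1}]\le1-\lambda_ir+\frac{\lambda_i^p(r^p+2v_i)}{p}.$$

By Lemma 1 at level $\varepsilon/2$ for each sign, with probability at least $1-\varepsilon$, for all $t$ and $s$,

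$$s\,f_t(\mu+sr)<\frac{2V_t}{p}+\log\frac2\varepsilon-r\Big(A_t-\frac{r^{p-1}D_t}{p}\Big).$$

Under (5), the subtracted term is at least $rA_t(p-1)/p\ge K_t$. The right side is therefore at most $-V_t/p-\log(2/\alpha)$, and monotonicity of $f_t$ gives $\mathrm{CI}^p_t\subseteq(\mu-r,\mu+r)$. ∎
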